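\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Cd}{C_{\diamond}}
\newcommand{\Rmq}{R_{\textnormal{MQ-DF}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Capacity Results for the Gaussian Primitive Diamond Channel with Perfectly Correlated Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the diamond channel in which two relays observe $\alpha X+Z$ and $\beta X+Z$, with the same Gaussian noise $Z$, and reach the receiver over digital links of rates $R_1$ and $R_2$. Guo, Draper, and Yu recently combined modulo quantization with decode-forward (MQ-DF) for this channel, and obtained the capacity where that scheme meets the cut-set bound. We give capacity results that hold where the cut-set bound is loose. If the gains have the same sign and differ by at most $1.5$~dB, MQ-DF is exactly optimal at every power $P$ and all link rates. If the gains have opposite signs and $|\alpha\beta|P\ge1$, a new scheme and a new converse determine the capacity up to an error that is exponentially small in $R_1+R_2$, and MQ-DF is in general suboptimal. For all channel parameters, MQ-DF is within half a bit of the capacity, and this constant is the best possible.
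\end{abstract}

\section{Introduction}

Suppose that a signal $X$ of power $P$ reaches two relays as $Y_1=\alpha X+Z$ and $Y_2=\beta X+Z$, where $Z\sim\mathcal N(0,1)$ and $\alpha\ne\beta$. A receiver with access to both observations could subtract them and communicate at an infinite rate. In the primitive diamond channel, the receiver gets only $R_1$ bits per channel use from the first relay and $R_2$ from the second.

Guo, Draper, and Yu \cite{gdy} showed that the noise can still be cancelled. Their modulo quantization (MQ) code delivers one message bit for one bit on \emph{each} link, at negligible power. They spend the power on decode-forward (DF), and the combined MQ-DF scheme meets the cut-set bound when $P$ is large, or when $P$ is small and $R_1\ne R_2$. Between these regimes the bounds can be far apart. For $\alpha=-\beta=1$ and large $R_1=R_2=\bar R$, they are $\bar R+\frac14\log(1+P)$ and $\bar R+\frac12\log(1+P)$.

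This raises the question of which bound should be improved. The answer depends on the signs of the gains, although neither bound does. For nearly equal gains, MQ-DF is optimal. In the example above, both bounds are loose: for $P\ge1$ the capacity is $\bar R+\frac14\log(4P)$, up to an error that vanishes exponentially in $\bar R$.

\subsection{Related Work}

The diamond channel goes back to Schein \cite{schein}. Compress-forward (CF) for its primitive version is developed in \cite{sssk}, and Kang and Ulukus \cite{ku} found the capacity when one relay sees the input without noise. Converses stronger than the cut-set bound are given by Wu, \"Ozg\"ur, Peleg, and Shamai \cite{wops} and by G\"und\"uz, Liu, and Liu \cite{gll}. Both assume that the relay observations are conditionally independent given the input, so they do not cover the present channel.

Apart from \cite{gdy}, the closest work is that of Sanderovich, Peleg, and Shamai \cite{sps}, who consider two relays exposed to a common Gaussian interferer. They use lattice codes to characterize the pre-log of the capacity, and they show that the cut-set bound is loose in one configuration. The looseness of the cut-set bound under common noise is thus known at the level of scaling laws. Our concern is the capacity itself, including its constant term.

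Our proofs draw on several known ideas. Aligning the quantizers of two terminals in order to recover a difference originates with K\"orner and Marton \cite{km} and, for Gaussian sources, Krithivasan and Pradhan \cite{kp}. We combine it with dithering \cite{zf} and with the joint decoding of \cite{sssk}. Our first converse uses a conditionally independent copy, a device familiar from \cite{zy}. Our second converse starts with a step similar to those in \cite{ku,nw} and then follows Bergmans' converse for the broadcast channel \cite{bergmans}. It requires an entropy power inequality (EPI) conditioned on a function of the noisy output. Courtade's strong EPI \cite{courtade} also involves such a variable, but it bounds different quantities.

\subsection{Main Contributions}

Let $\Cd$ be the capacity, let $\Rmq$ be the rate of \cite[Theorem~3]{gdy}, and order the relays so that $|\alpha|\ge|\beta|$. With $\psi(x)=\frac12\log(1+x)$, define
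\begin{equation}\label{eq:Cstar}
C^*=\min\Big\{R_1+\psi(\beta^2P),\ R_2+\psi(\alpha^2P),\ \frac{R_1+R_2}{2}+\frac14\log\big((\alpha-\beta)^2P\big)\Big\}.
\end{equation}

First, we give a scheme based on scalar quantization that achieves $C^*$ up to an exponentially small loss (Theorem~\ref{thm:ach}), and a converse valid for all parameters (Theorem~\ref{thm:conv}). When $\alpha\beta P\le-1$, they combine to give (Theorem~\ref{thm:opp})
\[
C^*-\psi\big(3|\alpha-\beta|\sqrt P\,2^{-R_1-R_2}\big)\le\Cd\le C^*.
\]

Second, we show that the supremum of $\Cd-\Rmq$ over all parameters is exactly $1/2$ bit (Theorem~\ref{thm:half}).

Third, we prove that $\Cd=\Rmq$ for all $P$, $R_1$, and $R_2$ whenever $0.84\le\beta/\alpha<1$ (Theorem~\ref{thm:exact}). The proof rests on a new conditional EPI (Theorem~\ref{thm:epi}). Some restriction on the gains is necessary, since the same statement is false for every nonzero ratio $\beta/\alpha<1/2$ (Corollary~\ref{cor:sub}). We do not determine the exact capacity for all parameters.

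\subsection{Paper Organization and Notation}

Section~\ref{sec:model} recalls the model and the known bounds. Section~\ref{sec:ach} presents the new scheme. Section~\ref{sec:conv} gives the general converse and its consequences, and Section~\ref{sec:exact} treats nearly equal gains. Two proofs are deferred to the appendices.

We write $\log$ for the base-2 logarithm and $\ln$ for the natural logarithm. For a random vector $U\in\mathbb R^n$, the conditional entropy power is $N(U|V)=\frac1{2\pi e}2^{2h(U|V)/n}$.

\section{Gaussian Primitive Diamond Channel}\label{sec:model}

\subsection{Channel Model}

A uniform message in $\{1,\dots,2^{nR}\}$ is mapped to a codeword $X^n$ of squared norm at most $nP$, where $P>0$. The relays observe
\[
Y_1^n=\alpha X^n+Z^n,\qquad Y_2^n=\beta X^n+Z^n,
\]
where $Z^n\sim\mathcal N(0,I)$ is independent of the message. Relay $j$ sends an index $V_j=f_j(Y_j^n)$ taking at most $2^{nR_j}$ values, and the receiver decodes from $(V_1,V_2)$. The capacity $\Cd$ is the supremum of the rates attainable with vanishing average error probability.

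Throughout, $|\alpha|\ge|\beta|>0$ and $\delta:=\alpha-\beta\ne0$. (For $\beta=0$ the two bounds below coincide.)

\subsection{Known Capacity Bounds}

The cut-set bound is
\begin{equation}\label{eq:cut}
\Cd\le\min\{R_1+R_2,\ R_1+\psi(\beta^2P),\ R_2+\psi(\alpha^2P)\}.
\end{equation}
For $q\in[0,P]$, put $A(q)=\psi(\alpha^2q)$ and $B(q)=\psi(\beta^2P)-\psi(\beta^2q)$. By \cite[Theorem~3]{gdy},
\begin{equation}\label{eq:mqdf}
\Cd\ge\Rmq:=\max_{\substack{0\le q\le P\\ 0\le\rho\le\min(R_1,R_2)}}\min\{R_1+R_2-\rho,\ R_1+B(q),\ A(q)+B(q)+\rho\}.
\end{equation}
It is convenient to eliminate $\rho$.

\begin{lemma}\label{lem:mqdf}
$\Rmq=\max_{0\le q\le P}\min\{R_1+R_2,\ R_1+B(q),\ R_2+A(q)\}$.
\end{lemma}

\begin{IEEEproof}
Suppose that $R$ is at most each term in the lemma, and take $\rho=\min\{R_1+R_2-R,R_1,R_2\}$. The first two terms of \eqref{eq:mqdf} are at least $R$. So is the third, for each of the three possible values of $\rho$.

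Conversely, suppose that $R$ is at most each term of \eqref{eq:mqdf}. Since $A+B$ is nondecreasing, we may increase $q$ until $B(q)=R-R_1$ or $q=P$. In the first case, adding the first and third constraints gives $R\le R_2+A(q)$. In the second case, $R\le A(P)+\rho\le R_2+A(P)$.
\end{IEEEproof}

\section{Aligned Quantization Coding}\label{sec:ach}

In MQ-DF, the constellation that benefits from noise cancellation has vanishing power. We instead spread this constellation over the whole power budget with a Gaussian shape, and we replace the modulo operation by random binning. Neither relay decodes.

\subsection{Code Construction}

Fix a step size $\Delta>0$. Let $X\sim\mathcal N(0,P)$, and write
\[
\delta X=\Delta L+D_0,\qquad L\in\mathbb Z,\quad D_0\in[0,\Delta).
\]
Let $U$ be uniform on $[0,\Delta)$ and independent of $(X,Z)$. The pair $D=(D_0,U)$ is known to all terminals, and the message is carried by $L$. The relays compute
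\[
K_1=\Big\lfloor\frac{Y_1-D_0+U}{\Delta}\Big\rfloor,\qquad K_2=\Big\lfloor\frac{Y_2+U}{\Delta}\Big\rfloor .
\]
Since $Y_1-D_0=Y_2+\Delta L$, we have $K_1-K_2=L$ for every value of the noise. Given the input, each index therefore determines the other, and the links pay for the description of the noise only once. The following lemma is proved in Appendix~\ref{app:bin}.

\begin{lemma}\label{lem:bin}
Under any power constraint larger than $P$, every rate below
\begin{equation}\label{eq:bin}
\min\{H(L|D),\ R_1+I(L;K_2|D),\ R_2+I(L;K_1|D),\ R_1+R_2-H(K_2|L,D)\}
\end{equation}
is achievable.
\end{lemma}

\subsection{Achievable Rate}

\begin{theorem}\label{thm:ach}
Let $\nu=\frac{\pi e}{6}|\delta|\sqrt P\,2^{-R_1-R_2}$. Then
\[
\Cd\ge C^*-\psi\Big(\nu+\nu\,\frac{1+\alpha^2P}{\delta^2P}\Big).
\]
\end{theorem}

\begin{IEEEproof}
The bound is continuous in $P$, so it suffices to show that it is at most \eqref{eq:bin}. Choose $\Delta^2=12\nu$, and let $C_3$ be the third term of \eqref{eq:Cstar}. Then
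\[
\frac12\log\frac{2\pi e\,\delta^2P}{\Delta^2}=R_1+R_2-\frac12\log\frac{2\pi e}{\Delta^2}=C_3 .
\]
The variable $U'=(Y_2+U)\bmod\Delta$ is uniform on $[0,\Delta)$, has variance $\nu$, and is independent of $(X,Z)$. Moreover,
\begin{equation}\label{eq:dither}
\Delta K_1+D_0-U=Y_1-U',\qquad \Delta K_2-U=Y_2-U'.
\end{equation}
Consequently,
\begin{align*}
H(L|D)&=h(\delta X)-h(D_0)\ge h(\delta X)-\log\Delta=C_3,\\
H(K_2|L,D)&=H(K_2|X,U)=h(Z-U')-\log\Delta\le\frac12\log\frac{2\pi e(1+\nu)}{\Delta^2}.
\end{align*}
Thus the first and last terms of \eqref{eq:bin} are at least $C_3-\psi(\nu)$.

Put $g_1=\alpha$ and $g_2=\beta$. By \eqref{eq:dither}, an affine estimate of $X$ from $(K_j,D)$ has mean squared error $P(1+\nu)/(1+\nu+g_j^2P)$. With $U''$ a new independent uniform variable on $[0,\Delta)$,
\[
H(L|K_j,D)=h(\delta X+U''|K_j,D)-\log\Delta\le\frac12\log\Big[\frac{2\pi e}{\Delta^2}\Big(\frac{\delta^2P(1+\nu)}{1+g_j^2P}+\nu\Big)\Big].
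\]
Subtracting this from $H(L|D)\ge C_3$ gives
\[
I(L;K_j|D)\ge\psi(g_j^2P)-\psi\Big(\nu+\nu\,\frac{1+g_j^2P}{\delta^2P}\Big),
\]
which handles the two middle terms.
\end{IEEEproof}

\begin{corollary}\label{cor:sub}
If $\alpha(\alpha-2\beta)P>1$, then $\Cd>\Rmq$ for some $(R_1,R_2)$. This applies to all large $P$ whenever $\beta/\alpha<1/2$.
\end{corollary}

\begin{IEEEproof}
The hypothesis says that $\delta^2P>1+\beta^2P$. Hence
\[
g=\min\{\psi(\alpha^2P),\ \tfrac12\log(\delta^2P)-\psi(\beta^2P)\}>0.
\]
Set $R_2=R_1+\psi(\beta^2P)-g$, so that $C^*=R_1+\psi(\beta^2P)=R_2+g$. By Lemma~\ref{lem:mqdf},
\[
C^*-\Rmq\ge\min_{0\le q\le P}\max\{\psi(\beta^2q),\ g-\psi(\alpha^2q)\}.
\]
The right side is positive and independent of $R_1$, while the loss in Theorem~\ref{thm:ach} vanishes as $R_1\to\infty$.
\end{IEEEproof}

\section{A Converse Beyond the Cut-Set Bound}\label{sec:conv}

\subsection{Upper Bound}

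The observation pairs that produce a given $(V_1,V_2)$ form a product set, and these sets are disjoint. If the indices say little about the noise, the sets must be large, and few of them fit within the power constraint. The next theorem makes this packing argument precise.

\begin{theorem}\label{thm:conv}
There exists $c\in[0,1)$ such that
\begin{align}
\Cd&\le R_1+R_2+\tfrac12\log(1-c),\label{eq:conv1}\\
2\Cd&\le R_1+R_2+\tfrac12\log\big[1-c^2+(\alpha^2+\beta^2-2c\alpha\beta)P\big].\label{eq:conv2}
\end{align}
\end{theorem}

\begin{IEEEproof}
Fix a code, omit the superscripts $n$, and let $V=(V_1,V_2)$. Since $V$ is a function of $(X,Z)$,
\begin{equation}\label{eq:hz}
h(Z|X,V)=h(Z)-H(V|X).
\end{equation}
Let $c_n=\frac1n\E\,|\E[Z|X,V]|^2$. The Gaussian entropy bound gives $h(Z|X,V)\le\frac n2\log(2\pi e(1-c_n))$. Hence
\begin{equation}\label{eq:c1}
I(X;V)=H(V)-H(V|X)\le n\big(R_1+R_2+\tfrac12\log(1-c_n)\big).
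\end{equation}

Let $Z'$ be a conditionally independent copy of $Z$ given $(X,V)$, and put $Y_2'=\beta X+Z'$. The triple $(X,V,Z')$ has the law of $(X,V,Z)$, so $V_2=f_2(Y_2')$ almost surely. Thus $V$ is a function of $(Y_1,Y_2')$, and
\begin{equation}\label{eq:pack}
h(Y_1,Y_2')=H(V)+h(Y_1,Y_2'|V)\ge H(V)+2h(Z|X,V).
\end{equation}
Each of $Z$ and $Z'$ is independent of $X$, and $\E[Z\cdot Z']=nc_n$. With $P_n=\frac1n\E|X|^2\le P$, the second-moment matrix of $(Y_1,Y_2')$, averaged over the coordinates, is
\[
\begin{bmatrix}1+\alpha^2P_n&c_n+\alpha\beta P_n\\ c_n+\alpha\beta P_n&1+\beta^2P_n\end{bmatrix}.
\]
Its determinant is at most $d_n=1-c_n^2+(\alpha^2+\beta^2-2c_n\alpha\beta)P$. Therefore $h(Y_1,Y_2')\le2h(Z)+\frac n2\log d_n$. By \eqref{eq:hz} and \eqref{eq:pack}, we get $H(V)-2H(V|X)\le\frac n2\log d_n$. Adding $H(V)\le n(R_1+R_2)$ yields
\begin{equation}\label{eq:c2}
2I(X;V)\le n\big(R_1+R_2+\tfrac12\log d_n\big).
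\end{equation}
Apply Fano's inequality to \eqref{eq:c1} and \eqref{eq:c2} along a sequence of reliable codes with rates tending to $\Cd$, and pass to a subsequence on which $c_n$ converges.
\end{IEEEproof}

\subsection{Gains of Opposite Signs}

\begin{theorem}\label{thm:opp}
Assume $\alpha\beta P\le-1$. For all $R_1,R_2\ge0$,
\[
C^*-\psi\big(3|\alpha-\beta|\sqrt P\,2^{-R_1-R_2}\big)\le\Cd\le C^*.
\]
\end{theorem}

\begin{IEEEproof}
The bracket in \eqref{eq:conv2} has derivative $-2c-2\alpha\beta P\ge0$ for $c\in[0,1]$, and it equals $\delta^2P$ at $c=1$. Together with \eqref{eq:cut}, this gives the upper bound. The lower bound follows from Theorem~\ref{thm:ach}, because $\delta^2P\ge1+\alpha^2P$ and $\pi e/3<3$.
\end{IEEEproof}

\subsection{Anti-Symmetric Channel}

Let $\alpha=-\beta=1$ and $R_1=R_2=\bar R$, the case examined in detail in \cite{gdy}. There $\Rmq=\min\{2\bar R,\ \bar R+\frac14\log(1+P)\}$, which exceeds the rate of Gaussian CF. Since $4P\le(1+P)^2$, we have $C^*=\bar R+\frac14\log(4P)$. Theorem~\ref{thm:opp} gives
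\begin{equation}\label{eq:anti}
\lim_{\bar R\to\infty}(\Cd-\bar R)=\tfrac14\log(4P),\qquad P\ge1 .
\end{equation}
The convergence is fast. For $P=10$ and $\bar R=4$, the bounds of \cite{gdy} are $4.86\le\Cd\le5.73$, whereas Theorem~\ref{thm:opp} gives $5.27\le\Cd\le5.34$.

\begin{remark}
The new scheme also helps at low power, for every fixed $\bar R>0$. Use it in a fraction $t=4P/e$ of the channel uses, with power $e/4$ and link rates $\bar R/t$. As $P\to0$, Theorem~\ref{thm:ach} gives $\Cd\ge\bar R+\frac Pe\log e-o(P)$. In comparison, $\Rmq=\bar R+\frac P4\log e+o(P)$.
\end{remark}

\subsection{Capacity to Within Half a Bit}

\begin{theorem}\label{thm:half}
For all channel parameters, $\Rmq\le\Cd\le\Rmq+\frac12$. The constant $\frac12$ cannot be reduced.
\end{theorem}

\begin{IEEEproof}
We show that $R=\Cd-\frac12$ satisfies the constraints of Lemma~\ref{lem:mqdf} for some $q$. By \eqref{eq:cut}, we have $R\le R_1+R_2$, and $q=P$ works if $R\le R_1$.

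Otherwise, $0<R-R_1\le\psi(\beta^2P)-\frac12$. We can then choose $q$ with $B(q)=R-R_1$, and $x=\beta^2q$ satisfies $x\ge1$. Let $t=|\alpha/\beta|\ge1$. The bracket in \eqref{eq:conv2} is at most $(1+t)^2(1+\beta^2P)$, so
\[
R-R_2=2\Cd-1-R_1-R_2-B(q)\le\psi(x)+\log\frac{1+t}2\le\psi(t^2x)=A(q).
\]
The last inequality holds because $\frac{1+t^2x}{1+x}\ge\frac{1+t^2}2\ge\big(\frac{1+t}2\big)^2$ for $x\ge1$.

For sharpness, \eqref{eq:anti} shows that the gap in the anti-symmetric channel tends to $\frac14\log\frac{4P}{1+P}$ as $\bar R\to\infty$. This approaches $\frac12$ as $P\to\infty$.
\end{IEEEproof}

\section{Exact Capacity for Nearly Equal Gains}\label{sec:exact}

Lemma~\ref{lem:mqdf} says that MQ-DF achieves a rate $R\le R_1+R_2$ when the pair $(R-R_2,R-R_1)$ is dominated by a point of the capacity region of the Gaussian broadcast channel. This suggests imitating Bergmans' converse, with the index $V_2$ in the role of the weaker user's message. The obstacle is that $V_2$ depends on the noise, so the usual conditional EPI does not apply. The following inequality, proved in Appendix~\ref{app:epi}, takes its place.

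\begin{theorem}\label{thm:epi}
Let $X$ take finitely many values in $\mathbb R^n$, let $Z\sim\mathcal N(0,I)$ be independent of $X$, and let $V$ be a finite-valued function of $Y=X+Z$. For $0.84\le\theta<1$,
\begin{equation}\label{eq:epi}
N(X+\theta Z\,|\,V)+1-\theta^2\le2^{2I(X;Y|V)/n}.
\end{equation}
\end{theorem}

For constant $V$, the right side is $N(Y)$, and \eqref{eq:epi} is an instance of the classical EPI.

\begin{theorem}\label{thm:exact}
Assume $0.84\le\beta/\alpha<1$. For all $P>0$ and $R_1,R_2\ge0$,
\[
\Cd=\Rmq=\max_{0\le q\le P}\min\big\{R_1+R_2,\ R_1+\psi(\beta^2P)-\psi(\beta^2q),\ R_2+\psi(\alpha^2q)\big\}.
\]
\end{theorem}

\begin{IEEEproof}
Fix a code and omit the superscripts $n$. We have
\[
0\le I(X;Y_2|V_2)=I(X;Y_2)-I(X;V_2)\le n\psi(\beta^2P).
\]
So there is $q\in[0,P]$ with $I(X;Y_2|V_2)=n\psi(\beta^2q)$, and
\begin{equation}\label{eq:e1}
I(X;V_1,V_2)\le H(V_1)+I(X;V_2)\le n(R_1+B(q)).
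\end{equation}
Apply Theorem~\ref{thm:epi} to the input $\beta X$, with $V=V_2$ and $\theta=\beta/\alpha$. Since $\beta X+\theta Z=\theta Y_1$, it gives $\theta^2N(Y_1|V_2)\le\theta^2+\beta^2q$, that is, $N(Y_1|V_2)\le1+\alpha^2q$. Therefore
\begin{align}
I(X;V_1,V_2)&\le I(X;Y_1)+H(V_2|Y_1)\notag\\
&=H(V_2)+h(Y_1|V_2)-h(Z)\le n(R_2+A(q)).\label{eq:e2}
\end{align}
Also $I(X;V_1,V_2)\le n(R_1+R_2)$. Together with \eqref{eq:e1}, \eqref{eq:e2}, and Lemma~\ref{lem:mqdf}, this shows that every code satisfies $I(X;V_1,V_2)\le n\Rmq$. Fano's inequality gives the converse, and \eqref{eq:mqdf} gives achievability.
\end{IEEEproof}

\begin{remark}
For $R_1=R_2=\bar R$, the capacity in Theorem~\ref{thm:exact} is $\min\{2\bar R,\ \bar R+\psi(\alpha^2q^*)\}$, where $q^*>0$ solves $(1+\alpha^2q^*)(1+\beta^2q^*)=1+\beta^2P$. Whenever it is less than $2\bar R$, it lies strictly below the cut-set bound.
\end{remark}

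\section{Conclusion}

The MQ-DF scheme of \cite{gdy} is always within half a bit of the capacity, and it is optimal for nearly equal gains. For opposite gains with $|\alpha\beta|P\ge1$, aligned quantization at full power approaches the capacity exponentially fast in the link rates.

Several questions remain open. The constant $0.84$ arises from our estimates, and Corollary~\ref{cor:sub} shows only that it cannot be lowered below $1/2$. We have not closed the exponentially small gap in Theorem~\ref{thm:opp}, nor found the limit in \eqref{eq:anti} for $P<1$.

\appendices

\section{Proof of Lemma~\ref{lem:bin}}\label{app:bin}

Draw $D^n$ i.i.d. Given $D^n$, draw a sequence $L^n(m)$ from $\prod_ip(l_i|D_i)$, independently for each message $m$. The transmitter sends $X_i=(\Delta L_i(m)+D_{0,i})/\delta$. These symbols are i.i.d.\ $\mathcal N(0,P)$, so the power constraint fails with vanishing probability. If it fails, the transmitter sends zero and we count an error. Relay $j$ assigns to each element of $\mathbb Z^n$ an independent uniform bin among $2^{nR_j}$, and it sends the bin of $K_j^n$.

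Fix $\eta>0$, and condition all probability mass functions on $D^n$. Call $(l^n,k_1^n,k_2^n)$ \emph{admissible} if $k_1^n-k_2^n=l^n$ and
\begin{gather*}
p(l^n)\le2^{-n(H(L|D)-\eta)},\qquad p(k_2^n|l^n)\ge2^{-n(H(K_2|L,D)+\eta)},\\
p(l^n|k_j^n)\ge2^{n(I(L;K_j|D)-\eta)}p(l^n),\quad j=1,2.
\end{gather*}
The receiver looks for the unique $m$ such that some admissible triple $(L^n(m),k_1^n,k_2^n)$ agrees with the two received bins. All the entropies are finite, so by the law of large numbers the true triple is admissible with probability tending to one.

The codeword of a wrong message is conditionally independent of the true triple given $D^n$. It can pass the test in four ways.
\begin{enumerate}
\item Both $k_1^n$ and $k_2^n$ are the true sequences. Then the two codewords coincide. This case has probability at most $2^{-n(H(L|D)-\eta)}$.
\item Only $k_2^n$ is true. Then $k_1^n$ is determined, the triple is admissible with probability at most $2^{-n(I(L;K_2|D)-\eta)}$, and the first bin matches with probability $2^{-nR_1}$.
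\item Only $k_1^n$ is true. In the same way, the probability is at most $2^{-n(R_2+I(L;K_1|D)-\eta)}$.
\item Neither is true. There are at most $2^{n(H(K_2|L,D)+\eta)}$ candidate pairs, and each matches both bins with probability $2^{-n(R_1+R_2)}$.
\end{enumerate}
For small $\eta$, a union bound over the messages shows that the average error probability vanishes at every rate below \eqref{eq:bin}. Fixing a good realization of $D^n$, the codebook, and the bins gives a deterministic code.

\section{Proof of Theorem~\ref{thm:epi}}\label{app:epi}

In this appendix, information is measured in nats, and the notation is local. For random vectors in $\mathbb R^n$, write $\ip ab=\frac1n\E[a\cdot b]$ and $\|a\|^2=\ip aa$. A \emph{noise of variance $t$} is an $\mathcal N(0,tI)$ vector. The score of $U$ given $V$ is $\nabla\ln p(U|V)$, and $J(U|V)$ is its squared norm.

We generate the noise by a Brownian motion and express both sides of \eqref{eq:epi} through Fisher informations along its path. Dependence between $V$ and the noise makes one of these smaller than in the classical proof of the EPI. We show that it also forces another one to be large enough to make up the loss.

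\subsection{Standard Facts}

Let $U$ have finite second moment, and let $U_t$ be $U$ plus a noise of variance $t>0$ independent of $(U,V)$.
\begin{itemize}
\item[(F1)] The score of $U_t$ given $V$ is $-\E[U_t-U\,|\,U_t,V]/t$, and $\frac d{dt}\ln N(U_t|V)=J(U_t|V)$ (de Bruijn's identity).
\item[(F2)] $N(U_t|V)\ge N(U|V)+t$, and $1/J(U_{t'}|V)\ge1/J(U_t|V)+t'-t$ for $t'>t$.
\item[(F3)] If $\xi_1,\xi_2$ are independent noises of variances $t_1,t_2$, and $\phi$ is a square-integrable function of $\xi_1+\xi_2$, then
\[
\|\phi-\E[\phi|\xi_1]\|^2\ge\frac{t_2}{t_1+t_2}\,\|\phi-\E\phi\|^2 .
\]
\end{itemize}
For constant $V$, the inequalities in (F2) are the EPI and the Blachman--Stam inequality. See \cite{dct} for these and for (F1). The conditional forms follow by averaging and Jensen's inequality. Fact (F3) is the Gaussian maximal correlation inequality \cite{gebelein}, which is immediate from the Hermite expansion.

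\subsection{Reduction to Fisher Informations}

Let $W$ be a standard Brownian motion in $\mathbb R^n$, independent of $X$, with $Z=W_1$. Put
\[
S_u=X+W_u,\qquad S=S_\theta,\qquad\epsilon=1-\theta,\qquad\sigma=N(S|V),
\]
and define
\[
F(u)=J(S_u),\qquad b_u=\frac{\E[W_1-W_u\,|\,S_u,V]}{1-u},\qquad G(u)=\|b_u\|^2 .
\]
For each value $i$ that $V$ takes with positive probability, the function $g_i(u,s)=\Pr\{V=i\,|\,S_u=s\}$ is smooth and positive for $u<1$, and $b_u=\nabla\ln g_V(u,S_u)$. The score of $S$ given $V$ is the score of $S$ plus $b_\theta$, and $\E[b_\theta|S]=0$. Hence
\begin{equation}\label{eq:JFG}
J(S|V)=F(\theta)+G(\theta).
\end{equation}

Each $g_i(u,S_u)$ is a bounded martingale. It\^o's formula applied to $\sum_ig_i\ln g_i$ gives $I(S;V)-I(X;V)=\frac n2\int_0^\theta G$. By (F1), $h(Y)-h(S)=\frac n2\int_\theta^1F$. Since $I(X;Y|V)=h(Y)-h(Z)-I(X;V)$, we obtain
\begin{equation}\label{eq:Lambda}
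e^{2I(X;Y|V)/n}=\sigma e^{\Lambda},\qquad\Lambda=\int_\theta^1F(u)\,du+\int_0^\theta G(u)\,du .
\end{equation}

Now let $U=X+\theta Z$. The difference $S-U=W_\theta-\theta W_1$ is a noise of variance $\theta\epsilon$ independent of $(X,Z)$, and so of $(U,V)$. Thus we may take $U_{\theta\epsilon}=S$. If $\sigma\le\theta$, then (F2) gives $N(U|V)\le\theta-\theta\epsilon=\theta^2$, and \eqref{eq:epi} holds. We assume from now on that $\sigma\ge\theta$.

By (F2), $1/J(U_t|V)\le1/J(S|V)-(\theta\epsilon-t)$ for $0<t<\theta\epsilon$. Integrating (F1) then gives $N(U_t|V)\le\sigma\big(1-(\theta\epsilon-t)J(S|V)\big)$, a form of Costa's concavity of entropy power \cite{costa}. As $N(U|V)\le N(U_t|V)$, letting $t\to0$ yields
\begin{equation}\label{eq:costa}
N(U|V)\le\sigma\big(1-\theta\epsilon J(S|V)\big).
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
\frac{\sigma+\epsilon}{\sigma}\Big(\Lambda-\ln\frac{\sigma+\epsilon}{\sigma}\Big)+\theta\epsilon\Big(J(S|V)-\frac1\sigma\Big)\ge0 .
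\end{equation}
This suffices. Indeed, $e^x\ge1+x$ gives $(\sigma+\epsilon)\big(\Lambda-\ln\frac{\sigma+\epsilon}\sigma\big)\le\sigma e^\Lambda-\sigma-\epsilon$. Multiplying \eqref{eq:goal} by $\sigma$, we get
\[
\sigma\big(1-\theta\epsilon J(S|V)\big)+\epsilon(1+\theta)\le\sigma e^\Lambda .
\]
Since $\epsilon(1+\theta)=1-\theta^2$, this implies \eqref{eq:epi} by \eqref{eq:Lambda} and \eqref{eq:costa}.

\subsection{Two Estimates from a Smoothed Score}

Fix $w>0$. Let $T=S+\omega$, where $\omega$ is a noise of variance $w$ independent of $(X,W)$. Let $\phi$ be the score of $T$ given $V$, which is a function of $(T,V)$ and hence of $(T,Y)$. Let $\xi=W_1-W_\theta=Y-S$. Define the following functions of $w$:
\[
\lambda=\sigma+w,\qquad j=\|\phi\|^2,\qquad\kappa=\frac{\ip\phi\xi}{\epsilon},\qquad k=\frac{\|\phi-\E[\phi|S,T]\|^2}{\epsilon}.
\]
By (F1), $\ip\phi\omega=-wj$. For $0\le s\le\epsilon$, put
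\[
\Phi(s)=(\sigma+s)^2F(\theta+s)-(\sigma+s).
\]

\begin{lemma}\label{lem:F}
Let $0\le r<\epsilon$ and $s=rw/(r+w)$. Then
\[
\Phi(s)\ge\lambda^2j-\lambda-2\sigma\lambda\kappa+(\epsilon-r)\lambda^2k .
\]
\end{lemma}

\begin{IEEEproof}
By continuity of $F$, we may assume $r>0$. Let $\xi'=W_{\theta+r}-W_\theta$ and
\[
\Sigma=S+s\Big(\frac\omega w+\frac{\xi'}r\Big).
\]
The increment $\Sigma-S$ is a noise of variance $s$ independent of $S$. Hence the score $a=-\E[\Sigma-S|\Sigma]/s$ of $\Sigma$ satisfies $\|a\|^2=F(\theta+s)$. We have
\[
T=\Sigma+\frac{w}{r+w}(\omega-\xi'),\qquad Y=\Sigma-\frac r{r+w}(\omega-\xi')+(\xi-\xi'),
\]
and the pair $(\omega-\xi',\xi-\xi')$ is independent of $(S,\Sigma)$. It follows that
\[
\ip a{T-\Sigma}=0,\qquad\|T-\Sigma\|^2=w-s,\qquad\ip\phi{\Sigma-S}=-s\ip\phi a .
\]
Since $\E[\xi'|S,\omega,\xi]=r\xi/\epsilon$, we also have $\ip\phi{\xi'}=r\kappa$. Therefore
\[
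\ip\phi a=j-\kappa,\qquad\ip\phi{T-\Sigma}=-wj+s(j-\kappa).
\]
Let $\bar\phi=\E[\phi|S,\omega,\xi']$. It has the same inner products with $a$ and $T-\Sigma$ as $\phi$ does. Expanding a square gives
\begin{align*}
0&\le\|\lambda\bar\phi-(\sigma+s)a+(T-\Sigma)\|^2\\
&=\lambda^2\|\bar\phi\|^2+(\sigma+s)^2F(\theta+s)+w-s-2\lambda\sigma(j-\kappa)-2\lambda wj\\
&=\lambda^2\|\bar\phi\|^2+\Phi(s)+\lambda-2\lambda^2j+2\sigma\lambda\kappa .
\end{align*}
Given $(S,T)$, the vector $\phi$ is a function of $\xi$. So (F3) gives $\|\phi-\bar\phi\|^2\ge(\epsilon-r)k$, that is, $\|\bar\phi\|^2\le j-(\epsilon-r)k$. Substituting this bound proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:G}
If $\theta^2/(\theta+w)\le v\le\theta$, then $\kappa^2\le(1-v)G(v)\,k$.
\end{lemma}

\begin{IEEEproof}
Let $v_0=\theta^2/(\theta+w)$. The residual $W_\theta-\frac\theta{\theta+w}(T-X)$ is a noise of variance $\theta-v_0$ independent of $(X,T,\xi)$. On an enlarged probability space, write it as $\zeta'+\zeta$, where $\zeta'$ and $\zeta$ are independent noises of variances $v-v_0$ and $\theta-v$, jointly independent of $(X,T,\xi)$.

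Put $M=S-\zeta$. Then $Y=M+\zeta+\xi$, the pair $(\zeta,\xi)$ is independent of $(T,M)$, and $(M,Y)$ has the law of $(S_v,Y)$. Hence
\[
b:=\frac{\E[\zeta+\xi\,|\,T,M,V]}{1-v}=\frac{\E[\zeta+\xi\,|\,M,V]}{1-v}
\]
satisfies $\|b\|^2=G(v)$ and $\E[b|T,M]=0$. Given $(T,M)$, the vector $\phi$ is a function of $\zeta+\xi$, so
\[
\kappa=\frac{\ip\phi{\zeta+\xi}}{1-v}=\ip\phi b=\ip{\phi-\E[\phi|T,M]}{b}.
\]
Since $\E[\phi|T,M,\zeta]=\E[\phi|S,T]$, fact (F3) gives $\|\phi-\E[\phi|T,M]\|^2\le(1-v)k$. The lemma follows from the Cauchy--Schwarz inequality.
\end{IEEEproof}

\subsection{Integration over the Smoothing Parameter}

Define a bounded, nonnegative, nondecreasing function on $[0,1]$ by
\[
m(y)=\inf_{y\le y'\le1}(1-\theta y')\,G(\theta y').
\]
To each $w>0$ associate $y=\sigma/(\sigma+w)\in(0,1)$. Because $\sigma\ge\theta$, we have $\theta y\ge\theta^2/(\theta+w)$. Lemma~\ref{lem:G} therefore gives $\kappa^2\le m(y)k$.

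Apply Lemma~\ref{lem:F} with $r=\epsilon(1-y)$, for which $s=\epsilon w/(\sigma+\epsilon+w)$, and add $\theta$ times the same lemma with $r=0$. This yields
\begin{align}
\Phi(s)+\theta\Phi(0)&\ge(1+\theta)(\lambda^2j-\lambda)-2(1+\theta)\sigma\lambda\kappa+\epsilon(\theta+y)\lambda^2k\notag\\
&\ge(1+\theta)(\lambda^2j-\lambda)-\frac{(1+\theta)^2\sigma^2}{\epsilon(\theta+y)}\,m(y),\label{eq:point}
\end{align}
where the second line uses $|\kappa|\le\sqrt{m(y)k}$ and minimizes over $\sqrt k$.

We integrate \eqref{eq:point} over $y\in(0,1)$. As $w$ runs from $0$ to $\infty$, the parameter $s$ increases from $0$ to $\epsilon$, and
\[
|dy|=\frac{\sigma\,dw}{\lambda^2}=\frac{\sigma(\sigma+\epsilon)}{\epsilon}\,\frac{ds}{(\sigma+s)^2}.
\]
The bounds $1/(w+\|S\|^2)\le j\le\min\{1/w,J(S|V)\}$ show that $\lambda^2j-\lambda$ is bounded. By (F1) and the bounds $w\le N(T|V)\le w+\|S\|^2$,
\[
\int_0^1(\lambda^2j-\lambda)\,dy=\sigma\int_0^\infty\Big(j-\frac1{\sigma+w}\Big)dw=\sigma\lim_{w\to\infty}\ln\frac{N(T|V)}{\sigma+w}=0 .
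\]
After multiplication by $\epsilon/\sigma^2$, the integral of \eqref{eq:point} thus reads
\begin{equation}\label{eq:loss}
\frac{\sigma+\epsilon}\sigma\Big(\int_\theta^1F-\ln\frac{\sigma+\epsilon}\sigma\Big)+\theta\epsilon\Big(F(\theta)-\frac1\sigma\Big)\ge-(1+\theta)^2\int_0^1\frac{m(y)}{\theta+y}\,dy\ge-(1+\theta)^2\ln\Big(1+\frac1\theta\Big)\,\bar m,
\end{equation}
where $\bar m=\int_0^1m(y)\,dy$. The last step is Chebyshev's integral inequality, as $m$ is nondecreasing and $1/(\theta+y)$ is decreasing.

For the terms involving $G$, the definition of $m$ and Chebyshev's inequality for two nondecreasing functions give
\begin{equation}\label{eq:gain}
\frac{\sigma+\epsilon}\sigma\int_0^\theta G+\theta\epsilon\,G(\theta)\ge\int_0^1\frac{\theta\,m(y)}{1-\theta y}\,dy+\theta\,m(1)\ge\Big(\ln\frac1{1-\theta}+\theta\Big)\bar m .
\end{equation}
By \eqref{eq:JFG} and \eqref{eq:Lambda}, the left sides of \eqref{eq:loss} and \eqref{eq:gain} add up to the left side of \eqref{eq:goal}. Hence \eqref{eq:goal} holds provided that
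\begin{equation}\label{eq:cond}
(1+\theta)^2\ln\Big(1+\frac1\theta\Big)\le\theta+\ln\frac1{1-\theta}.
\end{equation}
At $\theta=0.84$, the left side is less than $2.66$ and the right side exceeds $2.67$. On $[0.84,1)$, the derivative of the left side is less than $4$, and that of the right side exceeds $7$. So \eqref{eq:cond} holds on this interval, which completes the proof.

\end{document}
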